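# A short proof of sharp non-uniqueness for the forced generalized SQG equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro, Faraco, Mengual and Solera proved that for $0\le\alpha\le1$ the forced $\alpha$-SQG equation can have uncountably many solutions in $W^{s,p}$ whenever $s<\alpha+2/p$. We give a short, self-contained proof. It needs no nonlinear stability analysis, no semigroup theory and no special functions, and it treats all $\alpha$ at once. It also covers $1<\alpha<2$, and a single force works for all supercritical $(s,p)$.

## 1. Introduction

We consider on $\mathbb R^2$ the equation
$$
\partial_t\theta+v[\theta]\cdot\nabla\theta=f,\qquad v[\theta]=-\nabla^\perp\Lambda^{\alpha-2}\theta,\qquad \theta|_{t=0}=0, \tag{1}
$$
where $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The case $\alpha=0$ is the Euler equation and $\alpha=1$ is SQG. We call $\theta$ a weak solution on $[0,1]$ if $\theta$, $\theta v[\theta]$ and $f$ are integrable and
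$$
\int_0^1\!\!\int_{\mathbb R^2}\big(\theta\,\partial_t\varphi+\theta\,v[\theta]\cdot\nabla\varphi+f\varphi\big)\,dx\,dt=0
\qquad\text{for all }\varphi\in C_c^\infty([0,1)\times\mathbb R^2).
$$

Call $(s,p)$ *supercritical* if $1\le p\le\infty$ and $0\le s<\alpha+2/p$. Put
$$
E^{s,p}=W^{s,p}\cap\dot H^{\frac{\alpha-2}{2}},
$$
where, as in [3], $\|g\|_{W^{s,p}}=\|(1-\Delta)^{s/2}g\|_{L^p}$.

### Known results

Vishik [12] proved non-uniqueness for (1) when $\alpha=s=0$; see also [1, 2]. Castro, Faraco, Mengual and Solera [3, Theorem 1.1] extended this to $0\le\alpha\le1$ and every supercritical pair. They found $T>0$ and $f\in L^1([0,T];E^{s,p})$ for which (1) has uncountably many solutions in $L^\infty([0,T];E^{s,p})$. Their refined Theorem 3.1 gives one force, depending on $\varepsilon>0$, for all pairs with $s\le\alpha+2/p-\varepsilon$. To our knowledge theirs is the only proof for $\alpha>0$.

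One shortcut is known. A trick of Golovkin [8], revived by Dolce and Mescolini [6], avoids the nonlinear part of the argument. As used in [6], [3, §3.3] and the dissipative sequel [11], it gives only two solutions. The recent preprints [4, 5, 9] obtain non-uniqueness without a force for the Euler equation with $L^p$ vorticity.

### The result

**Theorem 1.** *Let $0\le\alpha<2$. There are a force $f$ and pairwise distinct weak solutions $\theta_\nu$ of (1) on $[0,1]$, indexed by $\nu\in\{-1,1\}^{\mathbb N}$, such that*
$$
f,\ \theta_\nu\in C([0,1];E^{s,p})\qquad\text{for every supercritical }(s,p).
$$
*Continuum many of these solutions remain distinct on every interval $[0,T]$, $0<T\le1$.*

This contains Theorems 1.1 and 3.1 of [3]. It adds the range $1<\alpha<2$, removes the loss $\varepsilon$, and makes the force continuous in time. The main contribution is the proof, which replaces each of the four steps of [3].

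| Step in [3] | Method there | Method here |
|---|---|---|
| Piecewise constant vortex (§4) | Gamma-function identities and a second-order analysis of a discriminant | The intermediate value theorem |
| Smoothing (§5) | Separate expansions and fixed-point arguments for $\alpha<1$ and $\alpha=1$ | The singular part is self-adjoint, so its size is irrelevant |
| Self-similar instability (§6) | Essential growth bounds of semigroups, a commutator argument, a regularity bootstrap | One contour integral, directly in $C^5$ |
| Uncountably many solutions (§7) | Nonlinear instability, by weighted high-order energy estimates | The explicit formula (5) |

The last replacement saves the most. One self-similar eigenfunction yields two exact solutions for an *arbitrary* length scale $\ell(t)$, which need not be a power of $t$ or even monotone. The two solutions merge whenever $\ell$ returns to zero, and each time one may choose afresh which to follow.

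We keep several known ideas. The route through self-similar instability is due to Jia and Šverák [10] and Vishik [12], and §5 below is a light version of Vishik's perturbation argument. The choice of force is Golovkin's. The mean-zero two-ring vortex, the substitution $W=\Theta'\xi e^{2i\phi}$ and the cancellation in $k_1-k_2$ come from [2, 3]. Two-step vortices are also classical in geophysics [7].

We do not reprove the separate results of [3] on the unforced equation. Also, the solutions built in [3] are classical for all $t>0$, which is not part of the statement of either theorem. Ours are classical except at $t=0$ and $t=1/n$.

### Notation and the key proposition

Write $x=re^{i\phi}$ and $B=\{|x|<2\}$. Let $G$ be the kernel of $\Lambda^{\alpha-2}$, a multiple of $|x|^{-\alpha}$, or of $\log|x|$ if $\alpha=0$. It is radial and locally integrable, and $G'(r)=-C_\alpha r^{-1-\alpha}$ with $C_\alpha>0$. For complex-valued $g,h\in C^1_c$ put
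$$
v[g]=-G*\nabla^\perp g,\qquad N(g,h)=v[g]\cdot\nabla h,\qquad g_\ell(x)=g(x/\ell).
$$
Then
$$
v[g_\ell]=\ell^{1-\alpha}v[g]_\ell,\qquad N(g_\ell,h_\ell)=\ell^{-\alpha}N(g,h)_\ell. \tag{2}
$$
Let $X$ be the Banach space, with the $C^5$ norm, of complex functions in $C^5(\mathbb R^2)$ that vanish outside $B$ and have the form $w(r)e^{2i\phi}$.

**Proposition 2.** *There are a real radial $\Theta\in C_c^\infty(B)$ of mean zero, a nonzero $W\in X$, and $z\in\mathbb C$ with $\operatorname{Re}z\ge2$, such that*
$$
zW-x\cdot\nabla W+N(\Theta,W)+N(W,\Theta)=0. \tag{3}
$$

We deduce Theorem 1 in §2 and prove Proposition 2 in §§3–5.

## 2. From one eigenfunction to a continuum of solutions

We first record routine scaling bounds. Let $Y$ be the space of mean-zero $C^4$ functions that vanish outside $B$.

**Lemma 3.** *Let $0\le s<4$ and $1\le p\le\infty$. If $g\in Y$, $\|g\|_{C^4}\le1$ and $0<\ell\le1$, then*
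$$
\|g_\ell\|_{W^{s,p}}\le C\ell^{2/p-s},\qquad
\|g_\ell\|_{\dot H^{(\alpha-2)/2}}\le C\ell^{2-\alpha/2},\qquad
\|v[g_\ell]\|_{L^\infty}\le C\ell^{1-\alpha}.
$$

*Proof.* The last two bounds reduce by scaling to $\ell=1$. The second then follows from $g\in L^2$ and $|\hat g(\zeta)|\le C|\zeta|$. For the third, use $v[g]=-G*\nabla^\perp g$ for $|x|\le3$ and $v[g]=-(\nabla^\perp G)*g$ for $|x|>3$.

The first bound is clear if $s=0$. For $0<s<4$ and $P=1-\Delta$, write
$$
P^{s/2}=c_s\int_0^\infty\tau^{1-s/2}P^2e^{-\tau P}\,d\tau .
$$
Letting $P^2$ fall on $g_\ell$ or on the heat kernel gives $\|P^2e^{-\tau P}g_\ell\|_{L^p}\le C\ell^{2/p}\min(\ell^{-4},\tau^{-2})$. Now split the integral at $\tau=\ell^2$. ∎

### Proof of Theorem 1

**Exact solutions.** Take $\Theta,W,z$ from Proposition 2. For any positive $C^2$ function $\ell(t)$ on an interval, define
$$
\bar\theta=\dot\ell\,\ell^{\alpha-1}\Theta_\ell,\qquad
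u=\operatorname{Re}(\ell^zW_\ell),\qquad
f=\partial_t\bar\theta+N(u,u). \tag{4}
$$
By (2) and (3),
$$
\partial_tu+N(\bar\theta,u)+N(u,\bar\theta)
=\operatorname{Re}\Big(\dot\ell\,\ell^{z-1}\big[zW-x\cdot\nabla W+N(\Theta,W)+N(W,\Theta)\big]_\ell\Big)=0 .
$$
Also $N(\bar\theta,\bar\theta)=0$, because $\bar\theta$ is radial. Hence both $\bar\theta+u$ and $\bar\theta-u$ are classical solutions of $\partial_t\theta+N(\theta,\theta)=f$.

They differ at every time. Indeed, rotation by $\pi/4$ multiplies $W$ by $i$, so $u(t)\equiv0$ would force $W=0$.

**Choice of the scale.** Let
$$
h(t)=t^5\sin(\pi/t),\qquad \ell(t)=\exp\big(-h(t)^{-2}\big),
$$
with $\ell=0$ on $Z=\{0\}\cup\{1/n:n\ge1\}$. Then $\ell$ is continuous on $[0,1]$, and $0<\ell<1$ on each interval $J_n=(\frac1{n+1},\frac1n)$. Since $h,\dot h,\ddot h$ are bounded, outside $Z$ we have
$$
|\dot\ell|+|\ddot\ell|\le Ch^{-6}\ell=C\ell\,|\log\ell|^3\le C_\delta\,\ell^{1-\delta}\qquad\text{for every }\delta>0 .
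$$
Define $f$ by (4) on each $J_n$. For $\nu\in\{-1,1\}^{\mathbb N}$ put
$$
\boxed{\ \theta_\nu(t,x)=\dot\ell\,\ell^{\alpha-1}\,\Theta(x/\ell)+\nu_n\operatorname{Re}\big(\ell^z\,W(x/\ell)\big),\qquad t\in J_n.\ } \tag{5}
$$
Set $f=\theta_\nu=0$ for $t\in Z$. The force does not depend on $\nu$.

**Regularity.** We claim that on $J_n$ both $\theta_\nu$ and $f$ are finite sums of terms
$$
\lambda(t)\,g_{\ell(t)},\qquad |\lambda|\le C_\delta\,\ell^{\alpha-\delta}\quad\text{for every }\delta>0 .
$$
Here $\lambda$ is continuous, $C_\delta$ does not depend on $n$, and $g$ belongs to a fixed finite subset of $Y$.

For $\theta_\nu$ this is visible in (5), since $\Theta,W,\overline W\in Y$ and $|\ell^z|\le\ell^2\le\ell^\alpha$. For the first part of $f$,
$$
\partial_t\bar\theta=\big(\ddot\ell\,\ell^{\alpha-1}+(\alpha-1)\dot\ell^2\ell^{\alpha-2}\big)\Theta_\ell-\dot\ell^2\ell^{\alpha-2}(x\cdot\nabla\Theta)_\ell ,
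$$
and $\int x\cdot\nabla\Theta=-2\int\Theta=0$. Finally, $N(u,u)$ has the four profiles $N(g_1,g_2)$ with $g_1,g_2\in\{W,\overline W\}$. They are $C^4$, and have mean zero because $N(g_1,g_2)=\operatorname{div}(g_2\,v[g_1])$. By (2) their coefficients are at most $\ell^{4-\alpha}\le\ell^\alpha$ in modulus. This proves the claim.

Let $(s,p)$ be supercritical, so that $s<4$. Each term is continuous on $J_n$ with values in $Y$, and $Y$ embeds in $E^{s,p}$ by Lemma 3. The same lemma gives
$$
\|\theta_\nu(t)\|_{E^{s,p}}+\|f(t)\|_{E^{s,p}}\le C_\delta\big(\ell^{\alpha+2/p-s-\delta}+\ell^{2+\alpha/2-\delta}\big),
\qquad \|v[\theta_\nu(t)]\|_{L^\infty}\le C_\delta\,\ell^{1-\delta}.
$$
For small $\delta$ all the exponents are positive. Hence $\theta_\nu$ and $f$ are also continuous in $E^{s,p}$ at the points of $Z$.

**Conclusion.** Taking $(s,p)=(0,1)$, we see that $\theta_\nu$, $\theta_\nu v[\theta_\nu]$ and $f$ are integrable on $[0,1]\times\mathbb R^2$. Multiply the equation on $J_n$ by a test function and integrate by parts. There are no boundary terms, because $\theta_\nu\to0$ in $L^1$ at both ends of $J_n$. Summing over $n$ shows that $\theta_\nu$ is a weak solution of (1).

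If $\nu_n\ne\nu_n'$, then $\theta_\nu(t)\ne\theta_{\nu'}(t)$ for all $t\in J_n$. Every $[0,T]$ contains all but finitely many $J_n$, which gives the last assertion. ∎

## 3. The linearized operator at a vortex

For $n=1,2$ and $r\ne\rho$ define
$$
k_n(r,\rho)=\frac{C_\alpha}{n}\int_{-\pi}^{\pi}\frac{\sin\beta\,\sin n\beta}{|r-\rho e^{i\beta}|^{2+\alpha}}\,d\beta .
$$
These kernels are symmetric, homogeneous of degree $-2-\alpha$, and continuous on $[0,\infty)^2$ off the diagonal. One integration by parts gives
$$
\int_{-\pi}^\pi G(|r-\rho e^{i\beta}|)\cos n\beta\,d\beta=r\rho\,k_n(r,\rho).
$$
So for bounded, compactly supported $w$ and $r>0$,
$$
G*\big(w\,e^{in\phi}\big)=re^{in\phi}\int_0^\infty k_n(r,\rho)\,w(\rho)\,\rho^2\,d\rho . \tag{6}
$$

Let $\Theta\in C_c^\infty(B)$ be real, radial and constant near the origin. Put
$$
d\mu(\rho)=-\Theta'(\rho)\rho^2\,d\rho,\qquad\text{so that}\qquad \int_{\mathbb R^2}\Theta\,dx=\pi\int d\mu .
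$$
With $\psi=G*\Theta$ we have $v[\Theta]=\Omega\,x^\perp$, where $\Omega=-\psi'/r$. The real radial function $\Omega$ is smooth on $\mathbb R^2$, since $\Omega(x)=-\int_0^1\tau\,\Delta\psi(\tau x)\,d\tau$. Applying $\partial_1+i\partial_2$ to $\psi$ gives $\psi'e^{i\phi}=G*(\Theta'e^{i\phi})$. Hence, by (6),
$$
\Omega(r)=\int k_1(r,\rho)\,d\mu(\rho).
$$

For $W\in X$, the radial component of $v[W]$ is $r^{-1}\partial_\phi(G*W)=2i\,r^{-1}G*W$. Therefore
$$
N(\Theta,W)+N(W,\Theta)=2iLW,\qquad L=\Omega+K,\qquad KW=\frac{\Theta'}{r}\,G*W . \tag{7}
$$

*The operator $K$ is compact on $X$.* Only the values of $G$ on $\{|x|\le4\}$ enter. Approximate this truncation in $L^1$ by radial $C_c^\infty$ kernels. This approximates $K$ in norm by operators that are bounded into $C^6$, and these are compact on $X$ by Arzelà–Ascoli.

Finally, for a bounded function $\xi(r)$ write $\iota\xi=\Theta'(r)\,\xi(r)\,e^{2i\phi}$. The formula defining $L$ makes sense on $\iota\xi$, and (6) gives
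$$
L\,\iota\xi=\iota A\xi,\qquad A\xi(r)=\int\big[k_1(r,\rho)\,\xi(r)-k_2(r,\rho)\,\xi(\rho)\big]\,d\mu(\rho). \tag{8}
$$

## 4. A smooth unstable vortex

**Lemma 4.** *There are a mean-zero $\Theta$ as in §3, a closed disc $D\subset\{\operatorname{Im}c>0\}$ and $g_0\in X$, such that $L-c$ is invertible on $X$ for all $c\in\partial D$ and*
$$
\oint_{\partial D}(L-c)^{-1}g_0\,dc\ne0 .
$$

*Proof.* We will take $\mu$ close to $\delta_\sigma-\delta_1$, for a suitable $\sigma\in(0,1)$.

**Step 1: the radius $\sigma$.** The difference
$$
j(r,\rho):=k_1(r,\rho)-k_2(r,\rho)=C_\alpha\int_{-\pi}^{\pi}\frac{\sin^2\beta\,(1-\cos\beta)}{|r-\rho e^{i\beta}|^{2+\alpha}}\,d\beta
$$
extends to a positive continuous function on all of $(0,\infty)^2$. Indeed, the numerator is $O(\beta^4)$ and $|r-\rho e^{i\beta}|\ge2\sqrt{r\rho}\,|\sin(\beta/2)|$, so dominated convergence applies. Pairing $\beta$ with $\pi-\beta$ gives, for distinct $r,\rho>0$,
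$$
k_2(r,\rho)=2C_\alpha\int_0^{\pi/2}\sin^2\beta\,\cos\beta\,\Big(|r-\rho e^{i\beta}|^{-2-\alpha}-|r+\rho e^{i\beta}|^{-2-\alpha}\Big)\,d\beta>0 .
$$
By Fatou's lemma, $\liminf_{\sigma\to1}k_2(\sigma,1)>0$.

Consider the continuous function
$$
d(\sigma)=j(\sigma,\sigma)+j(1,1)-2k_1(\sigma,1),\qquad 0<\sigma<1 .
$$
As $\sigma\to0$ it tends to $+\infty$, because $j(\sigma,\sigma)=\sigma^{-2-\alpha}j(1,1)$ while $k_1(\sigma,1)$ stays bounded. As $\sigma\to1$ it equals $o(1)-2k_2(\sigma,1)$, which is eventually negative. Fix a zero $\sigma$ of $d$, and put
$$
a=j(\sigma,\sigma)-k_1(\sigma,1)=k_1(\sigma,1)-j(1,1),\qquad \kappa=k_2(\sigma,1)>0 .
$$
Let $D$ be the closed disc with centre $a+i\kappa$ and radius $\kappa/2$.

**Step 2: two thin rings.** For small $\varepsilon>0$, let $\mu_1,\mu_2$ be any probability measures with smooth densities supported in $I_1=[\sigma-\varepsilon,\sigma+\varepsilon]$ and $I_2=[1-\varepsilon,1+\varepsilon]$ respectively. Take
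$$
\mu=\mu_1-\mu_2,\qquad \Theta(r)=\int_r^\infty\rho^{-2}\,d\mu(\rho).
$$
Then $\Theta$ is as in §3 and has mean zero.

We study $A$ on $\mathcal H=L^2(\mu_1)\oplus L^2(\mu_2)$, writing $\xi_m=\xi|_{I_m}$. Define
$$
S_m\xi_m(r)=\int k_2(r,\rho)\big(\xi_m(r)-\xi_m(\rho)\big)\,d\mu_m(\rho),\qquad m=1,2 .
$$
The kernel $k_2$ is positive and symmetric. By (6) and the local integrability of $G$, the function $\int k_2(\cdot,\rho)\,d\mu_m(\rho)$ is bounded on $I_m$. By Schur's test, $S_m$ is a bounded self-adjoint operator on $L^2(\mu_m)$. It annihilates constants. Its norm may blow up as $\varepsilon\to0$, but this will not matter.

Using $k_1=k_2+j$ within each ring, (8) becomes
$$
\begin{aligned}
(A\xi)_1&=\ \ \,S_1\xi_1+\Big(\int j\,d\mu_1-\int k_1\,d\mu_2\Big)\xi_1+\int k_2\,\xi_2\,d\mu_2,\\
(A\xi)_2&=-S_2\xi_2+\Big(\int k_1\,d\mu_1-\int j\,d\mu_2\Big)\xi_2-\int k_2\,\xi_1\,d\mu_1,
\end{aligned}
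$$
where all integrals are in $\rho$. As $\varepsilon\to0$, both brackets tend uniformly to $a$, and the kernel in the last terms tends uniformly to $\kappa$. Hence $\|A-A_0\|_{\mathcal H\to\mathcal H}\to0$, where
$$
A_0\xi=\Big(S_1\xi_1+a\xi_1+\kappa\int\xi_2\,d\mu_2,\ \ -S_2\xi_2+a\xi_2-\kappa\int\xi_1\,d\mu_1\Big).
$$

The operator $A_0$ preserves both the space $\mathbb C^2$ of pairs of constants and its orthogonal complement. On the complement it is self-adjoint. On $\mathbb C^2$ it is the normal matrix
$$
\begin{pmatrix}a&\kappa\\-\kappa&a\end{pmatrix},
$$
which has the eigenvector $\eta_0=(1,i)$ with eigenvalue $a+i\kappa$. So $A_0$ is normal, with spectrum in $\mathbb R\cup\{a\pm i\kappa\}$. Consequently
$$
\|(A_0-c)^{-1}\|\le2/\kappa\qquad\text{for }c\in\partial D,\ \text{ uniformly in }\varepsilon .
$$
By a Neumann series, $A-c$ is invertible for $c\in\partial D$ and small $\varepsilon$, and $\|(A-c)^{-1}-(A_0-c)^{-1}\|\to0$ uniformly on $\partial D$. Since $\|\eta_0\|_{\mathcal H}=\sqrt2$, we can fix $\varepsilon$ so small that
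$$
\oint_{\partial D}(A-c)^{-1}\eta_0\,dc=-2\pi i\,\eta_0+o(1)\ne0 . \tag{9}
$$

**Step 3: back to $X$.** The map $\iota:\mathcal H\to L^2(\mathbb R^2)$ is bounded and injective, and it sends $\mathbb C^2$ into $X$. Let $c\in\partial D$ and $\eta\in\mathbb C^2$, and suppose that $W\in X$ solves $(L-c)W=\iota\eta$. Then
$$
W=\frac{\iota\eta-KW}{\Omega-c}.
$$
Both terms in the numerator carry the factor $\Theta'$, so $W=\iota\xi$ with $\xi$ bounded. By (8), $(A-c)\xi=\eta$. Thus $W=\iota(A-c)^{-1}\eta$.

Taking $\eta=0$ shows that $L-c$ is injective on $X$. Since $\Omega-c$ is invertible on $X$ and $K$ is compact, $L-c$ is invertible by the Fredholm alternative. Taking $\eta=\eta_0$ and $g_0=\iota\eta_0$ gives $(L-c)^{-1}g_0=\iota(A-c)^{-1}\eta_0$. The lemma now follows from (9). ∎

## 5. Proof of Proposition 2

Take $\Theta,D,g_0$ from Lemma 4, and let $\gamma=\min_D\operatorname{Im}c>0$. It remains to add a small dilation term $ib\,x\cdot\nabla$ to $L$.

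For $0\le b\le\gamma/10$, $\tau\ge0$ and $g\in X$, put
$$
U_b(\tau)g(x)=\exp\Big(-i\int_0^\tau\Omega(e^{b\tau'}x)\,d\tau'\Big)\,g(e^{b\tau}x).
$$
This is an element of $X$ that depends continuously on $(b,\tau)$. Direct differentiation gives
$$
i\,\partial_\tau U_b(\tau)g=(\Omega+ib\,x\cdot\nabla)\,U_b(\tau)g .
$$
The function $\Omega$ is real and smooth, and only its values on $B$ enter. So the chain rule gives
$$
\|U_b(\tau)g\|_{C^5}\le C(1+\tau)^5e^{5b\tau}\|g\|_{C^5}\le C(1+\tau)^5e^{\gamma\tau/2}\|g\|_{C^5}.
$$
Hence
$$
R_{b,c}\,g=i\int_0^\infty e^{ic\tau}\,U_b(\tau)g\,d\tau
$$
defines bounded operators on $X$, holomorphic in $c$ for $\operatorname{Im}c>\gamma/2$. Integrating by parts in $\tau$, we find
$$
(\Omega+ib\,x\cdot\nabla-c)\,R_{b,c}\,g=g . \tag{10}
$$
In particular $R_{0,c}=(\Omega-c)^{-1}$.

On $[0,\gamma/10]\times D$ the operators $R_{b,c}$ are uniformly bounded. For each $g$, the map $(b,c)\mapsto R_{b,c}\,g$ is continuous by dominated convergence. Bounded, strongly convergent operators converge uniformly on compact sets. Since $K$ is compact, it follows that
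$$
F_b(c)=I+R_{b,c}K
$$
is continuous in $(b,c)$ in operator norm. By Lemma 4, $F_0(c)=(\Omega-c)^{-1}(L-c)$ is invertible on $\partial D$. So $F_b(c)$ is invertible on $\partial D$ for small $b$, and
$$
\oint_{\partial D}F_b(c)^{-1}R_{b,c}\,g_0\,dc\ \longrightarrow\ \oint_{\partial D}(L-c)^{-1}g_0\,dc\ne0\qquad\text{as }b\to0 .
$$

Fix $b\in(0,\gamma/10]$ so small that the left side is nonzero. By Cauchy's theorem, $F_b(c)$ cannot be invertible for every $c\in D$. By the Fredholm alternative, there are $c\in D$ and a nonzero $W\in X$ with $W=-R_{b,c}KW$. By (10),
$$
(L+ib\,x\cdot\nabla-c)W=0 .
$$
Multiply by $i/b$ and use (7). The result is (3) for the vortex $\Theta/(2b)$, with $z=-ic/b$. Finally, $\operatorname{Re}z=\operatorname{Im}c/b\ge10$. This proves Proposition 2, and with it Theorem 1. ∎
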